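\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Stratifying quotient stacks by orbit closures}
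\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erczi, Hoskins and Kirwan showed that a projective scheme with a linear action of a group with internally graded unipotent radical has a stratification whose strata have geometric quotients. Their stratification is compatible with invariant closed subschemes and, for reductive groups, refines the instability stratification. We give a short proof of their theorem which needs no blow-ups, no recursive definition and no results from non-reductive geometric invariant theory. It rests on the Hilbert polynomials of orbit closures, and it works for every linear algebraic group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $X$ be a projective scheme over an algebraically closed field $\kk$ of characteristic $0$, and let a linear algebraic group $H$ act on $X$ with a linearisation $\cL$ on an ample line bundle $L$. By a theorem of Rosenlicht \cite{Ros,Ros2}, a variety with an $H$-action has a dense invariant open subset with a geometric quotient (see also \cite{DR}). Removing such a subset and repeating cuts $X_{\mathrm{red}}$ into finitely many pieces with geometric quotients, but gives no control over what happens when $X$ is replaced by an invariant closed subscheme. When $H=G$ is reductive, one would also like the pieces to respect the Hesselink--Kempf--Kirwan--Ness (HKKN) stratification $X=\bigsqcup_{\beta\in\cB}S_\beta$, recalled in \S\ref{sec HKKN}, and not to subdivide $S_\beta$ needlessly when the stabilisers on its limit set $Z_\beta^{ss}$ are as small as possible.

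B\'erczi, Hoskins and Kirwan \cite[Theorem 1.1]{BHK} met all of these requirements. Our aim is to give a short proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $H$, $X$ and $\cL$ be as above, and if $H$ is reductive fix an invariant inner product. These data determine a stratification $\{\cS_\gamma\mid\gamma\in\Gamma\}$ of $X$ by locally closed subschemes, with the following properties.
\begin{enumerate}[label=\textup{\roman*)}]
\item $\Gamma$ is a finite partially ordered set, and $\overline{\cS_\gamma}\subseteq\bigcup_{\delta\geqslant\gamma}\cS_\delta$ for every $\gamma$.
\item Every $\cS_\gamma$ is $H$-invariant and quasi-projective, and has a quasi-projective geometric quotient $\cS_\gamma/H$.
\item Let $X'\subseteq X$ be an invariant closed subscheme, with the stratification $\{\cS'_\gamma\mid\gamma\in\Gamma'\}$ determined by $\cL|_{X'}$. There is a map $\phi:\Gamma'\to\Gamma$ such that each $\cS'_\gamma$ is a connected component of the scheme $\cS_{\phi(\gamma)}\cap X'$.
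\end{enumerate}
When $H=G$ is reductive, it has two further properties.
\begin{enumerate}[label=\textup{\roman*)},resume]
\item It refines the HKKN stratification.
\item Suppose that $\beta\in\cB$ satisfies
\begin{equation}\label{dagger}
\dim\big(\stab_G(x)/\lambda_\beta(\GG_m)\big)=0\quad\text{for all }x\in Z_\beta^{ss}.\tag{$\dagger$}
\end{equation}
Then every connected component of $GZ_\beta^{ss}$ and of $S_\beta\setminus GZ_\beta^{ss}$ is one of the $\cS_\gamma$, and its quotient is projective.
\end{enumerate}
\end{thm}

If $H$ is disconnected then, as in \cite[Remark 3.1]{BHK}, connected components are to be replaced by their $H$-sweeps. In \cite{BHK} the group $H=U\rtimes R$ is assumed to have \emph{internally graded unipotent radical}: some central one-parameter subgroup $\lambda$ of the Levi factor $R$ has only positive weights on $\Lie U$. The stratification there may depend on $\lambda$. Theorem \ref{main} needs neither this hypothesis nor this choice.

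The proof in \cite{BHK} defines an open stratum by a recursion with seven cases and then passes to the complement. It relies on two sequences of blow-ups, namely Kirwan's partial desingularisation \cite{K2} and its non-reductive analogue, and on the $\widehat U$-theorem of B\'erczi, Doran, Hawes and Kirwan with positive-dimensional stabilisers \cite{BDHK1,BDHK2}. The quotient theorems of non-reductive geometric invariant theory (GIT) have since been reproved and extended by Qiao \cite{Qiao}, Modin \cite{Modin}, Hamilton, Hoskins and Jackson \cite{HHJ}, and Cooper and Modin \cite{CM}. These results construct quotients under hypotheses on unipotent stabilisers. They account for the quotients in v), and Rosenlicht's theorem could be applied to the rest of $X$, but that would not give iii). We know of no earlier proof of the whole statement other than the one in \cite{BHK}.

Our proof has two ingredients. The first is to sort the points $x\in X$ by the Hilbert polynomial of $\overline{Hx}$, which does not change when $X$ is replaced by $X'$. We show that each level set is an open subscheme of the universal family over the $H$-fixed locus of a Hilbert scheme, and the projection of this family is then the quotient map. This alone proves i)--iii). The idea of sending a \emph{general} point to its orbit closure is Rosenlicht's \cite{Ros}, who used Chow coordinates. Hilbert schemes are used in this way in the Hilbert quotient of Bia{\l}ynicki-Birula and Sommese (see \cite[\S0.5]{Kap}) and by Bell, Ghioca and Reichstein \cite{BGR}, whose rank conditions are close to ours. What we add is the description of the \emph{entire} level set, with its scheme structure, so that no shrinking is needed.

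The second ingredient serves only to keep the strata in v) whole. It is a slice for a graded unipotent group acting with trivial stabilisers. The resulting quotient theorem is known in greater generality (see \cite[Theorems 1.2 and 7.5]{HHJ}), and we follow the same plan of dividing by $U$ over an affine base and then by a reductive group. Slices for unipotent actions are used in \cite{GP,BDHK2,HHJ}. We obtain ours in one step from a triangular system of equations, in the spirit of \cite[Lemma 2.1]{GG}.

In \S\ref{sec background} we state the classical results that we use. The two ingredients are proved in \S\ref{sec orbit} and \S\ref{sec slice}. They are combined in \S\ref{sec proof}, which ends with an example comparing our strata with those of \cite{BHK}; the two stratifications need not coincide.

\section{Classical GIT and Hilbert schemes}\label{sec background}

Schemes are of finite type over $\kk$ and need not be reduced. Points are closed points unless they are called $T$-valued, and intersections and preimages are scheme-theoretic. For sufficiently large and divisible $m$ we put $V=H^0(X,L^{\otimes m})^*$ and embed $X$ equivariantly in the space $\PP(V)$ of lines in $V$. A function $f$ has \emph{degree} $d$ for a one-parameter subgroup $\lambda$ if $f(\lambda(t)y)=t^df(y)$.

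\subsection{Geometric quotients}\label{sec quotients}

An $H$-invariant surjection $q:S\to Q$ is a \emph{geometric quotient} if its fibres are orbits, $Q$ has the quotient topology and $\cO_Q=(q_*\cO_S)^H$. Directly from the definition, geometric quotients restrict to invariant open subschemes and can be formed in stages along a normal subgroup. Likewise, for a closed subgroup $P\leqslant G$, a geometric $P$-quotient of $S$ is a geometric $G$-quotient of $G\times^PS$.

We use the following facts about a reductive group $K$ \cite[Chapter 1]{GIT}. Its representations are completely reducible, so taking invariants is exact. If $K$ acts on $\Spec A$, then $A^K$ is finitely generated, and $\Spec A\to\Spec A^K$ is a geometric quotient provided all stabilisers are finite. If $K$ acts on a projective scheme $Z$ with an ample linearisation, then there is an invariant affine morphism $Z^{ss}\to Z/\!/K$ to a projective scheme, locally of the form $\Spec A\to\Spec A^K$.

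In particular, if $B$ is a finitely generated non-negatively graded algebra, then $\Spec B\setminus V(B_+)\to\Proj B$ is a geometric $\GG_m$-quotient, as one sees by inverting homogeneous elements of $B_+$.

\subsection{The HKKN stratification}\label{sec HKKN}

Let $H=G$ be reductive. An invariant inner product means a Weyl-invariant integral inner product on the one-parameter subgroups of a maximal torus. The HKKN strata are indexed by a finite set $\cB$ of rational one-parameter subgroups.

For $\beta\in\cB$, let $\lambda_\beta$ be a one-parameter subgroup which is a positive multiple of $\beta$, and let $P_\beta=U_\beta\rtimes L_\beta$ be its parabolic subgroup. Thus $L_\beta$ is the centraliser of $\lambda_\beta$, and $\lambda_\beta$ has positive weights on $\Lie U_\beta$. The inner product turns a positive multiple of $\beta$ into a character of $L_\beta$. Its kernel $K_\beta$ is reductive, meets $\lambda_\beta(\GG_m)$ in a finite group, and satisfies $L_\beta=K_\beta\lambda_\beta(\GG_m)$.

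Let $V=\bigoplus V_j$ be the weight decomposition for $\lambda_\beta$. The index $\beta$ singles out a weight $\omega$, and one sets
\[
Z_\beta=X\cap\PP(V_\omega),\qquad Y_\beta=X\cap\big(\PP(V_{\geqslant\omega})\setminus\PP(V_{>\omega})\big).
\]
The linear projection $p_\beta:Y_\beta\to Z_\beta$ is affine, $U_\beta$-invariant and $L_\beta$-equivariant. On the chart of $Y_\beta$ where $f\in V_\omega^*$ is non-zero, the coordinates $g/f$ with $g\in V_j^*$ have degree $j-\omega\geqslant0$. Hence $(p_\beta)_*\cO_{Y_\beta}$ is non-negatively graded, and its positive part is the ideal of $Z_\beta$.

Let $Z_\beta^{ss}$ be the $K_\beta$-semistable locus of $Z_\beta$, which is also the $L_\beta$-semistable locus for the linearisation twisted by $\beta$, and let $Y_\beta^{ss}=p_\beta^{-1}(Z_\beta^{ss})$. For $\beta=0$ we have $K_0=P_0=G$ and $Z_0^{ss}=Y_0^{ss}=X^{ss}$.

\begin{thm}[\cite{Hess,Kempf,Ness}, {\cite[\S\S12--13]{K}}]\label{HKKN}
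The action identifies $G\times^{P_\beta}Y_\beta^{ss}$ with a locally closed subscheme $S_\beta$ of $X$. These subschemes partition $X$, and $\overline{S_\beta}\setminus S_\beta$ lies in the union of the $S_{\beta'}$ with $\|\beta'\|>\|\beta\|$.
\end{thm}

For singular or non-reduced $X$, one applies the cited results to $\PP(V)$ and intersects with $X$. The schemes $Z_\beta^{ss}$ and $Y_\beta^{ss}$ do not depend on $m$, as they are open in the fixed scheme and the attracting scheme of $\lambda_\beta$. For an invariant closed subscheme $X'$, the corresponding schemes are $Z_\beta^{ss}\cap X'$ and $Y_\beta^{ss}\cap X'$.

\begin{rmk}
The case of disconnected $G$ follows from that of its identity component $G^0$ by taking $G$-sweeps. Indeed $G$ permutes the $G^0$-strata of a given norm, these are open and closed in their union, and the one indexed by $\beta$ has stabiliser $G^0L_\beta$. A multiple of the character of $L_\beta^0$ extends to $L_\beta$, as the determinant of the induced representation.
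\end{rmk}

\subsection{Hilbert schemes}

We compute Hilbert polynomials with respect to $L$ and order them by their values at large integers. We need the Hilbert scheme in the form in which Grothendieck constructed it; see \cite[Theorem 2.2.4 and its proof]{HL}.

\begin{thm}\label{Hilb}
Fix a polynomial $\Phi$, and let $m$ be sufficiently large and divisible. Then $\Hilb^\Phi(X)$ is the closed subscheme of $\Gr(\Phi(m),V)$ whose $T$-valued points are the subbundles $E\subseteq V\otimes\cO_T$ of rank $\Phi(m)$ for which $(X\times T)\cap\PP(E)$ is flat over $T$ with Hilbert polynomial $\Phi$. This intersection is the family classified by $E$, and the point classifying a subscheme $C\subseteq X$ is the linear span of $C$.
\end{thm}

\section{Stratifying by orbit closures}\label{sec orbit}

In this section $H$ is any linear algebraic group. For $x\in X$, let $C_x$ be the closure of $Hx$ with its reduced structure, and let $\Phi_x$ be the Hilbert polynomial of $C_x$.

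\begin{lemma}\label{finite}
Only finitely many polynomials $\Phi_x$ occur.
\end{lemma}

\begin{proof}
By Noetherian induction, it is enough to show that $\Phi_x$ is constant on a non-empty open subset of each integral closed subscheme $T\subseteq X$. Let $\cF\subseteq X\times T$ be the reduced closure of the image of $H\times T$ under $(h,x)\mapsto(hx,x)$. This image contains a dense open subset $\cF'$ of $\cF$. The generic fibre of $\cF\to T$ is reduced, hence geometrically reduced as the characteristic is $0$, and $\cF'$ is dense in it. So over some non-empty open subset of $T$, the family $\cF$ is flat, its fibres are reduced, and $\cF'$ is dense in each of them \cite[6.9.1, 9.7.7, 9.5.3]{EGA}. There the fibre over $x$ is $C_x$, and flatness makes $\Phi_x$ constant.
\end{proof}

\begin{prop}\label{orbit}
For each $\Phi$ that occurs, the set $\{x\mid\Phi_x=\Phi\}$ underlies an invariant locally closed subscheme $X_\Phi\subseteq X$, determined by the action and $L$, such that:
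\begin{enumerate}[label=\textup{(\alph*)}]
\item $\overline{X_\Phi}\subseteq\bigcup_{\Psi\leqslant\Phi}X_\Psi$;
\item $X'_\Phi=X_\Phi\cap X'$ for every invariant closed subscheme $X'\subseteq X$;
\item every invariant locally closed subscheme of $X_\Phi$ has a quasi-projective geometric quotient.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{finite} we can choose $m$ so that Theorem \ref{Hilb} applies to every $\Phi_x$, and so that $\Phi_x<\Phi_y$ implies $\Phi_x(m)<\Phi_y(m)$. Let $\Lambda\subseteq\End(V)$ be the linear span of the image of $H$; it is a subalgebra containing $1$. Regarding $x$ as a line in $V$, the linear span of $C_x$ is $\Lambda x$. By Theorem \ref{Hilb}, $\Lambda x$ has dimension $\Phi_x(m)$ and is the point of the Hilbert scheme classifying $C_x$. Thus $\Phi_x(m)$ is the rank at $x$ of the map of vector bundles
\[
\Lambda\otimes\cO_X(-1)\longrightarrow V\otimes\cO_X ,
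\]
and (a) follows from the semicontinuity of rank.

Give the locus where this rank is $r=\Phi(m)$ its usual scheme structure, defined by minors. A $T$-valued point of $X$ is a line subbundle $\ell\subseteq V\otimes\cO_T$, and it lies in this locus exactly when $\Lambda\ell$ is a subbundle of rank $r$. So $\ell\mapsto\Lambda\ell$ is a morphism from the locus to $\Gr(r,V)$. We define $X_\Phi$ to be the preimage of the Hilbert scheme:
\begin{equation}\label{points}
X_\Phi(T)=\{\ell\in X(T)\mid\Lambda\ell\in\Hilb^\Phi(X)(T)\}.
\end{equation}
Its points are the $x$ with $\Phi_x=\Phi$. Any $h\in H(T)$ acts by a unit of $\Lambda\otimes\cO(T)$, so $\Lambda h\ell=\Lambda\ell$. Hence $X_\Phi$ and the morphism $q:\ell\mapsto\Lambda\ell$ are invariant.

Let $F\subseteq\Hilb^\Phi(X)$ be the closed subscheme fixed by $H$, given by the condition $\Lambda E\subseteq E$, and let $\cC\to F$ be the universal family. By Theorem \ref{Hilb},
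\[
\cC(T)=\{(\ell,E)\in X(T)\times F(T)\mid\ell\subseteq E\}.
\]
For such a pair $\Lambda\ell\subseteq E$. Equality says that the map of vector bundles $\Lambda\otimes\ell\to E$ is surjective, so it defines an \emph{open} subscheme $\cC^\circ\subseteq\cC$. The maps $\ell\mapsto(\ell,\Lambda\ell)$ and $(\ell,E)\mapsto\ell$ are mutually inverse, and so
\begin{equation}\label{key}
X_\Phi\cong\cC^\circ .
\end{equation}
The points of $\cC^\circ$ are the pairs $(x,C_x)$ with $\Phi_x=\Phi$. Neither this open set nor $\cC$ depends on $m$, so $X_\Phi$ does not depend on $m$.

For (b), take $m$ suitable also for $X'$, and so large that $V'=H^0(X',L^{\otimes m})^*$ is a subspace of $V$ with $X'=X\cap\PP(V')$. Since $V'$ is $H$-stable, every $\ell\in X'(T)$ has $\Lambda\ell\subseteq V'\otimes\cO_T$. When $\Lambda\ell$ is a subbundle, $\PP(\Lambda\ell)$ therefore cuts out the same subscheme on $X\times T$ as on $X'\times T$. By Theorem \ref{Hilb}, the condition on $\ell$ in \eqref{points} is the same for $X$ as for $X'$.

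For (c), note that $q:X_\Phi\to F$ is flat by \eqref{key}. It is therefore an open map, and its image $Q$ is open in the projective scheme $F$. Again by \eqref{key}, the fibre through $x$ is the open subscheme of $C_x$ formed by the points $y$ with $C_y=C_x$. Orbits are open in their closures, so this is the orbit $Hx$ with its reduced structure. Now consider
\[
a:H\times X_\Phi\longrightarrow X_\Phi\times_QX_\Phi,\qquad(h,x)\mapsto(hx,x).
\]
Both sides are flat over the second factor $X_\Phi$, and over a point $x$ the map is the orbit map $H\to Hx$, which is faithfully flat. So $a$ is faithfully flat by the fibrewise criterion \cite[11.3.10]{EGA}. If $f$ is an invariant local section of $q_*\cO_{X_\Phi}$, its two pullbacks to the fibre product agree after applying $a^*$, and hence agree. By faithfully flat descent along $q$, it comes from a unique section of $\cO_Q$. Thus $q:X_\Phi\to Q$ is a geometric quotient.

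Finally, let $S\subseteq X_\Phi$ be an invariant locally closed subscheme, with scheme-theoretic closure $X'$ in $X$. By (b), $S$ is an invariant open subscheme of $X'_\Phi$, and we apply the previous paragraph to $X'$.
\end{proof}

\section{Slices for graded unipotent groups}\label{sec slice}

Let $P=U\rtimes R$ with $U$ unipotent and $R$ reductive, and let $\lambda$ be a central one-parameter subgroup of $R$ with positive weights on $\fu=\Lie U$. We allow $U$ and $\lambda$ to be trivial. Let $P$ act on $Y=\Spec A$, and suppose that the grading of $A$ by $\lambda$ is non-negative. Put $Z=V(A_+)\cong\Spec A_0$. The inclusion $A_0\subseteq A$ gives an $R$-equivariant retraction $p:Y\to Z$.

\begin{lemma}\label{slice}
The map $p$ is $U$-invariant. If every point of $Z$ has finite stabiliser in $U$, then there is an $R$-invariant closed subscheme $W\subseteq Y$ containing $Z$ such that the action map $U\times W\to Y$ is an isomorphism.
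\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_n$ of $\fu$ with weights $d_1,\dots,d_n>0$, and let $x_1,\dots,x_n$ be the dual basis. We use the $x_j$ as coordinates on $U$ through the isomorphism $\exp:\fu\to U$, and give $x_j$ degree $d_j$. Since $\lambda(t)uy=(\lambda(t)u\lambda(t)^{-1})\lambda(t)y$, for $f\in A_d$ the function
\begin{equation}\label{taylor}
f(uy)=f(y)+\sum_jx_j\,(\xi_jf)(y)+(\text{terms of higher order in the }x_j)
\end{equation}
is homogeneous of degree $d$ in $A[x_1,\dots,x_n]$. For $d=0$ it cannot involve the $x_j$, so $p$ is $U$-invariant.

It follows that the $R$-equivariant map
\[
\partial:A_+\longrightarrow\fu^*\otimes A_0,\qquad f\mapsto\sum_jx_j\otimes(\xi_jf)|_Z
\]
is $A_0$-linear. We claim that it is surjective. If not, Nakayama's lemma gives $z\in Z$ and $0\neq\xi\in\fu$ with $(\xi f)(z)=0$ for all $f\in A_+$. As $\xi$ also kills $A_0$, it lies in the Lie algebra of $\stab_U(z)$. That Lie algebra is zero, because the stabiliser is finite and the characteristic is $0$. This proves the claim.

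By complete reducibility, there is an $R$-equivariant linear map $\fu^*\to A_+$, $x_i\mapsto s_i$, with $\partial s_i=x_i\otimes1$. Let $W=V(s_1,\dots,s_n)$; it is $R$-invariant and contains $Z$. Equivariance gives $s_i$ degree $d_i$. So in \eqref{taylor} for $f=s_i$, a term involving a variable $x_j$ with $d_j\geqslant d_i$ must be the linear term $x_j\,\xi_js_i$, with $d_j=d_i$. Its coefficient lies in $A_0$, and equals $\delta_{ij}$ by the choice of $s_i$. Therefore
\[
s_i(uy)=x_i+(\text{a polynomial over $A$ in the $x_j$ with $d_j<d_i$}).
\]
For any $y\in Y(T)$, the equations $s_i(uy)=0$ can now be solved uniquely for the $x_i$, in order of increasing degree. So there is exactly one $u\in U(T)$ with $uy\in W(T)$, which says that $U\times W\to Y$ is an isomorphism.
\end{proof}

\begin{prop}\label{graded}
Let $K\leqslant R$ be a reductive subgroup with $R=K\lambda(\GG_m)$, and suppose that every point of $Z$ has finite stabiliser in $UK$. Then $B=A^{UK}$ is a finitely generated graded algebra with $B_0=A_0^K$, the action identifies $U\times Z$ with a closed subscheme $UZ$ of $Y$, and
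\[
UZ\longrightarrow\Spec B_0,\qquad Y\setminus UZ\longrightarrow\Proj B
\]
are geometric $P$-quotients.
\end{prop}

\begin{proof}
Write $Y\cong U\times W$ as in Lemma \ref{slice}; then $UZ\cong U\times Z$ is closed. We have $B_0=A_0^K$ because $U$ fixes $A_0$. The first map is the projection $U\times Z\to Z$ followed by the geometric $K$-quotient of $Z$. As $\lambda$ acts trivially on $Z$, it is a geometric $P$-quotient.

The projection $Y\to W$ is an $R$-equivariant geometric $U$-quotient. The group $K$ has finite stabilisers on $W$, since $\stab_K(w)\subseteq\stab_K(p(w))$. Hence $B\cong\cO(W)^K$ is finitely generated and $Y\to\Spec B$ is a geometric $UK$-quotient. It maps $Z$ onto $V(B_+)=\Spec A_0^K$, so the points lying over $V(B_+)$ are those of $UKZ=UZ$. Removing them and dividing by $\lambda(\GG_m)$ as in \S\ref{sec quotients} gives the second quotient.
\end{proof}

\section{Constructing the stratification}\label{sec proof}

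We first partition $X$ into finitely many invariant locally closed subschemes, which we call \emph{pieces}. The strata will be the connected components of the pieces. If $H$ is not reductive, the pieces are the $X_\Phi$ of Proposition \ref{orbit}, in order of decreasing $\Phi$.

\subsection{The pieces for a reductive group}\label{sec pieces}

Let $H=G$ be reductive, fix $\beta\in\cB$, and let $\pi:Z_\beta^{ss}\to M_\beta=Z_\beta/\!/K_\beta$ be the quotient map. Choose a basis $\xi_1,\dots,\xi_n$ of $\Lie(U_\beta K_\beta)$. Let $D_\beta\subseteq Z_\beta^{ss}$ be the closed subscheme cut out by the determinants $\det(\xi_if_j)$, where $f_1,\dots,f_n$ range over local functions on $X$ (\textit{cf.}\ the Fitting ideals in \cite[\S3.5]{Qiao2}). It is $L_\beta$-invariant, since $L_\beta$ normalises $U_\beta K_\beta$. Its points are those $z$ at which $\Lie(U_\beta K_\beta)\to T_zX$ is not injective, that is, those with infinite stabiliser in $U_\beta K_\beta$.

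Let $\Delta_\beta\subseteq M_\beta$ be the scheme-theoretic image of $D_\beta$, and put
\[
N_\beta=\pi^{-1}(\Delta_\beta),\qquad Z_\beta^\circ=Z_\beta^{ss}\setminus N_\beta,\qquad Y_\beta^\circ=p_\beta^{-1}(Z_\beta^\circ).
\]
The morphism $\rho=\pi\circ p_\beta:Y_\beta^\circ\to M_\beta\setminus\Delta_\beta$ is affine and $P_\beta$-invariant. By \S\ref{sec HKKN}, Proposition \ref{graded} applies over each affine open subset of its target. So $U_\beta Z_\beta^\circ\cong U_\beta\times Z_\beta^\circ$ is closed in $Y_\beta^\circ$ and has geometric $P_\beta$-quotient $M_\beta\setminus\Delta_\beta$. Its complement in $Y_\beta^\circ$ has as geometric $P_\beta$-quotient the relative $\Proj$ of $(\rho_*\cO_{Y_\beta^\circ})^{U_\beta K_\beta}$, which is projective over $M_\beta\setminus\Delta_\beta$.

Using Theorem \ref{HKKN}, we divide $S_\beta$ into
\[
S_\beta^{1}=G\times^{P_\beta}(Y_\beta^\circ\setminus U_\beta Z_\beta^\circ),\qquad
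S_\beta^{2}=G\times^{P_\beta}U_\beta Z_\beta^\circ,\qquad
S_\beta^{3}=G\times^{P_\beta}p_\beta^{-1}(N_\beta).
\]
The pieces in $S_\beta$ are $S_\beta^1$, then $S_\beta^2$, and then the intersections $S_\beta^3\cap X_\Phi$ in order of decreasing $\Phi$. A piece in $S_\beta$ precedes a piece in a different stratum $S_{\beta'}$ if $\|\beta\|<\|\beta'\|$.

\subsection{Proof of Theorem \ref{main}}

Let the $\cS_\gamma$ be the connected components of the non-empty pieces (or their $H$-sweeps, if $H$ is disconnected). Declare $\gamma<\delta$ when the piece containing $\cS_\gamma$ strictly precedes the piece containing $\cS_\delta$.

\medskip\noindent\textbf{Property i).}
The set $\Gamma$ is finite by Lemma \ref{finite}. The closure of a piece meets only that piece and later ones. This follows from Proposition \ref{orbit}(a), together in the reductive case with Theorem \ref{HKKN} and the fact that $S_\beta^1$ and $S_\beta^1\cup S_\beta^2$ are open in $S_\beta$. Since each stratum is closed in its piece, i) follows.

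\medskip\noindent\textbf{Property ii).}
The pieces $X_\Phi$ and $S_\beta^3\cap X_\Phi$ have quasi-projective geometric quotients by Proposition \ref{orbit}(c). The pieces $S_\beta^1$ and $S_\beta^2$ have the quotients found in \S\ref{sec pieces}. Each stratum is invariant and open in its piece, and is quasi-projective because it is locally closed in $X$.

\medskip\noindent\textbf{Property iii).}
It is enough to show that the pieces of $X'$ are the intersections $\Sigma\cap X'$, for $\Sigma$ a piece of $X$. Indeed a component of $\Sigma\cap X'$ then lies in a unique component $\cS_\delta$ of $\Sigma$ and is a component of $\cS_\delta\cap X'$, which defines $\phi$.

For $X_\Phi$ this is Proposition \ref{orbit}(b), so suppose that $H$ is reductive. The formation of $Z_\beta^{ss}$, $Y_\beta^{ss}$ and $p_\beta$ commutes with intersection with $X'$ by \S\ref{sec HKKN}. So does that of $D_\beta$, since local functions on $X'$ lift to $X$. Over an affine open subset of $M_\beta$, let $I$ and $I'$ be the ideals of $D_\beta$ in $Z_\beta^{ss}$ and of $D_\beta\cap X'$ in $Z_\beta^{ss}\cap X'$. The ideals of $N_\beta$ and of its analogue for $X'$ are generated by $I^{K_\beta}$ and $(I')^{K_\beta}$. As $I\to I'$ is surjective, so is $I^{K_\beta}\to(I')^{K_\beta}$, and this analogue is $N_\beta\cap X'$. The remaining steps are taking open complements, preimages under $p_\beta$, and sweeps by $U_\beta$ and $G$. All of these commute with intersection with the invariant subscheme $X'$.

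\medskip\noindent\textbf{Properties iv) and v).}
Each piece lies in some $S_\beta$, which gives iv). If \eqref{dagger} holds, then the stabiliser in $G$ of each point of $Z_\beta^{ss}$ has identity component $\lambda_\beta(\GG_m)$. This meets $U_\beta K_\beta$ in a finite group, so $D_\beta$, $\Delta_\beta$ and $N_\beta$ are empty. Thus $S_\beta^2=GZ_\beta^{ss}$ and $S_\beta^1=S_\beta\setminus GZ_\beta^{ss}$, and their quotients are projective over the projective scheme $M_\beta$. \qed

\subsection{Example: configurations on the projective line}

Let $G=\SL(2)$ act on $X=(\PP^1)^n$ with $L=\cO(1,\dots,1)$, as in \cite[\S3]{BHK}. For $n/2<r<n$, the configurations with a point of multiplicity exactly $r$ form an HKKN stratum satisfying \eqref{dagger}. On a component of $Y_\beta$, a given set of $r$ entries equals $\infty$ and the other entries are arbitrary points $a_1,\dots,a_{n-r}$ of $\mathbb{A}^1$. The group $U_\beta$ translates the $a_i$ and $\lambda_\beta$ scales them. We may take $W=\{a_1=0\}$ in Lemma \ref{slice}, so each component of $S_\beta^2$ has a point as quotient and each component of $S_\beta^1$ has quotient $\PP^{n-r-2}$ (with $S_\beta^1$ empty if $r=n-1$). These are the strata found in \cite{BHK}, as v) requires.

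If $x$ has at least three distinct entries, with multiplicities $m_1,m_2,\dots$, then $C_x$ is a threefold which projects birationally onto the product of any three factors carrying distinct entries. Its degree is therefore $6\sum_{i<j<k}m_im_jm_k$. So the Hilbert polynomial by itself would in general subdivide the strata in v), which is why \S\ref{sec slice} is needed. For $n=6$, the strictly semistable configurations of types $(3,1,1,1)$ and $(3,2,1)$ give degrees $60$ and $36$. Our stratification separates these two types, whereas that of \cite{BHK} does not.

\begin{thebibliography}{99}

\bibitem{BGR} J. Bell, D. Ghioca and Z. Reichstein, \emph{On a dynamical version of a theorem of Rosenlicht}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 187--204.

\bibitem{BDHK1} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

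\bibitem{BDHK2} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem{BHK} G. B\'erczi, V. Hoskins and F. Kirwan, \emph{Stratifying quotient stacks and moduli stacks}, arXiv:1711.10215.

\bibitem{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{DR} J. Dixmier and M. Raynaud, \emph{Sur le quotient d'une vari\'et\'e alg\'ebrique par un groupe alg\'ebrique}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 327--344.

\bibitem{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem{GP} G.-M. Greuel and G. Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. (3) \textbf{67} (1993), 75--105.

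\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

\bibitem{HHJ} E. Hamilton, V. Hoskins and J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Hess} W. H. Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Kap} M. Kapranov, \emph{Chow quotients of Grassmannians I}, arXiv:alg-geom/9210002.

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

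\bibitem{K2} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. (2) \textbf{122} (1985), 41--85.

\bibitem{Modin} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{Ness} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem{Qiao} Y. Qiao, \emph{GIT for $\hat U$-actions on algebraic $\mathbb{C}$-schemes}, arXiv:2204.13884.

\bibitem{Qiao2} Y. Qiao, \emph{A GIT construction of moduli spaces of sheaves of length 2}, arXiv:2212.08303.

\bibitem{Ros} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Ros2} M. Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. \textbf{35} (1963), 487--489.

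\end{thebibliography}

\end{document}
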